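\documentclass[orivec,12pt]{llncs}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\stack}{\mbox{\sf StackMST}}
\newcommand{\np}{\mbox{\sf NP}}
\newcommand{\apx}{\mbox{\sf APX}}
\newcommand{\cmin}{c_{\min}}

\title{Three Pricings for the Stackelberg Minimum\\ Spanning Tree Game on Complete Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
In the \emph{Stackelberg Minimum Spanning Tree} (\stack) game, a leader prices blue edges that compete with a red spanning tree of fixed costs, and earns the prices of the blue edges that enter a minimum spanning tree. Bil\`o, Gual\`a, Leucci and Proietti proved that on complete graphs the optimal revenue can be approximated within $7/4+\epsilon$, by cutting the red tree into small pieces and analyzing the pieces case by case. We give a short proof that needs no decomposition and improves the ratio to $3/2+\epsilon$. It exhibits three pricings whose revenues add up to twice the cost of the red tree, minus twice the cost of its cheapest edge. Afterwards, we give short proofs of two companion results of the same authors: the exact algorithm for two red costs, and the $(2h+\epsilon)$-approximation for the budgeted game on red trees of radius $h$.
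\end{abstract}

\section{Introduction}

The owner of some links of a network must price them knowing that her customer can turn to competing links. This is a leader-follower game in the sense of von Stackelberg~\cite{Sta34}: the owner commits to her prices, and the customer then buys the cheapest subnetwork that meets his needs. We consider the \stack\ game, in which he needs a spanning tree.

We use the formulation of~\cite{BGLP}. The input is a tree $T=(V,E(T))$ on $n\ge 2$ vertices, whose edges are \emph{red} and have costs $c(e)\ge 0$. Every other pair of vertices is a \emph{blue} edge. A \emph{strategy} of the leader activates a set $F$ of blue edges and gives each $f\in F$ a price $p(f)\ge 0$. The follower then selects a minimum spanning tree (MST) of $(V,E(T)\cup F)$, where the weight of an edge is its cost or its price. The leader's \emph{revenue} is the total price of the selected blue edges, and the follower breaks ties so as to maximize it. In \stack$(\gamma,\Delta)$, each blue edge has an activation cost $\gamma(f)\ge 0$, and $F$ must satisfy $\sum_{f\in F}\gamma(f)\le\Delta$. Thus \stack$(0,0)$, where $F$ is unrestricted, is the game on a complete graph.

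We write $r^*$ for the optimal revenue, $c(T)$ for the total red cost, and $\cmin$ for the smallest red cost. Since the follower can always select $T$, we have $r^*\le c(T)$.

\paragraph{\it Previous work.} Network pricing was first studied for followers who buy shortest paths~\cite{LMS98}; a general framework is given in~\cite{BHK12}. Cardinal \emph{et al.}~\cite{Car11} introduced \stack\ on arbitrary graphs, proved it \apx-hard with two red costs, and gave a logarithmic approximation. The game is \np-hard on planar graphs and polynomial on graphs of bounded treewidth~\cite{Car13}.

The closest work is that of Bil\`o, Gual\`a, Leucci and Proietti~\cite{BGLP}. Their main approximation theorem gives the ratio $7/4+\epsilon$ for \stack$(0,0)$; we know of no later improvement or simplification. Its proof uses five rules to cut $T$ into stars, paths of three or four edges, and a small remainder. It then shows, by cases, that each star and path yields $4/7$ of its cost. By a separate argument they obtain $3/2+\epsilon$ when $T$ is a path. They also solve the case of two red costs exactly, and approximate \stack$(\gamma,\Delta)$ within $2h+\epsilon$ when $T$ has radius $h$.

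\paragraph{\it Our results.} We prove the following, for every fixed $\epsilon>0$:
\begin{enumerate}
\item \stack$(0,0)$ has a $(3/2+\epsilon)$-approximation algorithm for every red tree;
\item \stack$(0,0)$ is solvable in polynomial time when there are two red costs;
\item \stack$(\gamma,\Delta)$ has a $(2h+\epsilon)$-approximation algorithm when $T$ has radius $h$.
\end{enumerate}
Result (1) is the main one. It contains both the $7/4+\epsilon$ theorem and the path theorem of~\cite{BGLP}, and answers their question of whether the ratio can be improved. Results (2) and (3) are theirs, and we only shorten the proofs.

Two ingredients of (1) come from~\cite{BGLP}: the pricing of a single star (their Lemma~4), and the idea of adding up three revenues, which they use for paths (their Section~3). What we add is that the bipartition of $T$ extends this idea to all trees, and that a cheapest red edge provides the third pricing.

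Section~\ref{sec:main} contains the whole proof of (1). Sections~\ref{sec:two} and~\ref{sec:budget} prove (2) and (3), and Section~\ref{sec:open} lists some open problems.

\section{\stack$(0,0)$ has a $(3/2+\epsilon)$-approximation on every tree}
\label{sec:main}

Let $\mu(v)$ be the smallest cost of a red edge at the vertex $v$, and let $\mu(U)=\sum_{v\in U}\mu(v)$. The idea is that each side of the bipartition of $T$ gives a strategy that earns $c(T)$, except for a loss of $\mu(v)$ at each vertex $v$ of that side. A third strategy earns almost exactly what these two lose.

We first need a way to tell that a blue edge is sold. Call $f\in F$ \emph{safe} if it is the only edge of $F$ crossing some cut, and every red edge crossing that cut costs at least $p(f)$. The next lemma is the usual cut property of MSTs (compare~\cite[Lemma~2]{Car11}).

\begin{lemma}\label{lm:safe}
If all edges of $F$ are safe, then the revenue is $\sum_{f\in F}p(f)$.
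\end{lemma}
\begin{proof}
Suppose that the follower's tree $M$ omits some $f\in F$ with $p(f)>0$. The path in $M$ between the ends of $f$ crosses the cut of $f$ in some edge $e$. This edge is red, so $c(e)\ge p(f)$. Then $M-e+f$ is a spanning tree of no greater weight and of greater revenue, a contradiction. \qed
\end{proof}

\begin{lemma}\label{lm:side}
If $X$ is a side of the bipartition of $T$, then the leader can earn $c(T)-\mu(X)$.
\end{lemma}
\begin{proof}
For each $x\in X$, fix a neighbor $x'$ in $T$ with $c(x,x')=\mu(x)$. For every other neighbor $w$ of $x$, activate $(x',w)$ at price $c(x,w)$. These edges are blue and distinct, because $T$ has no cycles.

Consider the cut between the two components of $T-(x,w)$. The only red edge crossing it is $(x,w)$. An activated edge crosses it exactly when the two-edge path of $T$ between its ends uses $(x,w)$. The middle vertex of that path lies in $X$, so it is $x$, and the edge is $(x',w)$. Hence $(x',w)$ is safe.

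Every red edge has exactly one end in $X$, and so its cost is charged exactly once, unless it is one of the edges $(x,x')$. The prices thus add up to $c(T)-\mu(X)$, and Lemma~\ref{lm:safe} applies. \qed
\end{proof}

\begin{lemma}\label{lm:hub}
The leader can earn $\mu(V)-2\cmin$.
\end{lemma}
\begin{proof}
Let $(u,v)$ be a cheapest red edge, so that $\mu(u)=\mu(v)=\cmin$. Since $T$ has no triangle, every other vertex $w$ has a blue edge to $u$ or to $v$. Activate one such edge, at price $\mu(w)$. The cut between $w$ and the other vertices shows that this edge is safe, and Lemma~\ref{lm:safe} applies. \qed
\end{proof}

Adding up the revenues gives the main result.

\begin{theorem}\label{th:main}
In \stack$(0,0)$, a strategy with revenue at least $\frac23\,(c(T)-\cmin)$ can be found in $O(n)$ time. For every fixed $\epsilon>0$, the game can be approximated within $3/2+\epsilon$ in polynomial time.
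\end{theorem}
\begin{proof}
Let $X$ and $Y$ be the sides of $T$. Lemmas~\ref{lm:side} and~\ref{lm:hub} give three strategies, each built in linear time, whose revenues add up to
\[
\big(c(T)-\mu(X)\big)+\big(c(T)-\mu(Y)\big)+\big(\mu(V)-2\cmin\big)=2\,\big(c(T)-\cmin\big).
\]
Since $\cmin\le c(T)/(n-1)$ and $r^*\le c(T)$, the best of them earns at least
\[
\frac23\,\big(c(T)-\cmin\big)\;\ge\;\frac23\cdot\frac{n-2}{n-1}\,r^*.
\]
If $n\ge 2+\frac{3}{2\epsilon}$, the ratio is therefore at most $\frac32+\frac{3}{2(n-2)}\le\frac32+\epsilon$.

Otherwise $n$ is bounded by a constant. As in~\cite{BGLP}, we then search exhaustively, trying the constantly many strategies whose prices are red costs. One of them is optimal~\cite[Lemma~1]{Car11}. Indeed, take any strategy, deactivate its unsold edges, and round the other prices up to the nearest red cost (no sold edge is heavier than all red edges). The follower's tree remains an MST, since each edge outside it is red and is still a heaviest edge of the cycle it closes. \qed
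\end{proof}

For $\epsilon=1/4$ we get the ratio $7/4$, with exhaustive search only when $n\le 7$. The constant $3/2$ cannot be lowered by comparing the revenue with $c(T)$ alone: as noted in~\cite[Section~3]{BGLP}, a long path with costs $1,2,0,\dots,0$ has $r^*=2$ and $c(T)=3$.

\section{\stack$(0,0)$ with two red costs is solvable exactly}
\label{sec:two}

Let the red costs lie in $\{a,b\}$, with $0\le a<b$, and put $d=b-a$. If $T$ is a star, then every spanning tree uses a red edge at its center. So $r^*\le c(T)-\cmin$, and Lemma~\ref{lm:side} attains this bound. Assume from now on that $T$ is not a star. We keep the notion of a bad block from~\cite[Section~2]{BGLP}, and replace the pricing rules given there by a single formula.

Call $C\subseteq V$ \emph{bad} if it induces in $T$ a star with at least one edge. The blue edges within a bad set form two components, a center and the remaining vertices. Every other nonempty set, including $V$, is connected by its blue edges. Indeed, if a set splits into two sides with only red edges between them, then, as $T$ has no cycles, one side is a single vertex and the other contains no red edge.

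The \emph{blocks} are the vertex sets of the components, singletons included, that remain when the edges of cost $b$ are deleted from $T$. A \emph{grouping} is a partition of $V$ into unions of blocks. A part made of $j$ blocks has \emph{loss} $(j-1)d$, plus $a$ if the part is bad. The loss of a grouping is the sum of the losses of its parts.

\begin{lemma}\label{lm:group}
If $L$ is the least loss of a grouping, then $r^*=c(T)-L$. An optimal strategy can be built in polynomial time from a grouping of loss $L$.
\end{lemma}
\begin{proof}
With $q$ blocks, $c(T)=a(n-q)+b(q-1)$. For a grouping with $t$ parts, $s$ of them bad, $c(T)$ minus the loss is therefore
\begin{equation}\label{eq:value}
a(n-t-s)+b(t-1).
\end{equation}
To earn this much, price at $a$ a maximal blue forest within each part, which makes $n-t-s$ edges in all. Then price at $b$ a set of $t-1$ blue edges that connects the parts. Every red edge of cost $a$ lies within a part, so Kruskal's algorithm, taking blue edges first on ties, selects all these edges.

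Conversely, let $M$ be the follower's tree for any strategy, and keep only its edges of weight at most $a$. Since $M$ is an MST, the ends of each red edge of cost $a$ stay connected, so the components form a grouping, say with $t$ parts of which $s$ are bad. Of the $n-t$ edges kept, at least one in each bad part is red. The other $t-1$ edges of $M$ weigh at most $b$. Hence the revenue is at most~(\ref{eq:value}). \qed
\end{proof}

\begin{theorem}[\cite{BGLP}]
\stack$(0,0)$ with two red costs has a polynomial-time exact algorithm.
\end{theorem}
\begin{proof}
By Lemma~\ref{lm:group}, it suffices to find a grouping of least loss. Let $\sigma$ be the number of bad blocks, and put
\[
g(k)=\lfloor k/2\rfloor\min\{2a,d\}+(k\bmod 2)\min\{a,d\}.
\]
A part containing $k$ bad blocks has loss at least $g(k)$. For $k=1$ its loss is $a$ or at least $d$, and for $k\ge2$ it is at least $(k-1)d\ge\lceil k/2\rceil d$. Moreover, $g$ is subadditive, because $\min\{2a,d\}\le2\min\{a,d\}$. So every grouping has loss at least $g(\sigma)$.

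If $\sigma\ne1$, this bound is attained. When $d\ge 2a$, keep all blocks separate. Otherwise merge the bad blocks in pairs; a leftover one joins a pair if $d<a$, and stays alone if not. The merged parts contain two disjoint red edges, so they are not bad.

If $\sigma=1$, let $B$ be the bad block. Blocks outside the part containing $B$ can be kept separate at no loss. For each of the one or two centers of the star $B$, add to $B$ the block of a vertex not adjacent to that center in $T$; such a vertex exists since $T$ is not a star. The resulting set is not bad, since a star containing $B$ is centered at a center of $B$. Its loss is thus at most $2d$, while a part with four or more blocks has loss at least $3d$. So it suffices to try all unions of $B$ with at most two other blocks. \qed
\end{proof}

\section{\stack$(\gamma,\Delta)$ has a $(2h+\epsilon)$-approximation for radius $h$}
\label{sec:budget}

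As in~\cite[Section~5]{BGLP}, we lose a factor $h$ by choosing a level of $T$, and a factor $2$ by coloring a forest. One knapsack instance and Lemma~\ref{lm:safe} replace the $h$ auxiliary games used there.

We may assume $n\ge3$, since otherwise there is no blue edge. Root $T$ so that its height is $h$. For a red edge $e$, let $S_e$ be the set of vertices below $e$, so that $e$ is the only red edge leaving $S_e$. Let $f_e$ be a blue edge of least activation cost leaving $S_e$. Call a set $R$ of red edges \emph{affordable} if $\sum_{e\in R}\gamma(f_e)\le\Delta$, and write $c(R)$ for its total cost.

\begin{lemma}\label{lm:knap}
Some affordable set $R$ has $c(R)\ge r^*$.
\end{lemma}
\begin{proof}
Let $M$ be the follower's tree for an optimal strategy, and let $R$ be the set of red edges outside $M$. The weight of $M$ is $c(T)-c(R)+r^*$ and is at most $c(T)$, so $c(R)\ge r^*$.

To see that $R$ is affordable, we use a standard basis exchange argument (see~\cite{Bru69}). For every $Q\subseteq R$, at least $|Q|$ edges of $M$ join different components of $T-Q$. Each of them is blue and leaves $S_e$ for some $e\in Q$. By Hall's marriage theorem, we can assign distinct blue edges of $M$ to the edges $e\in R$, so that the one assigned to $e$ leaves $S_e$. Its activation cost is at least $\gamma(f_e)$, and these activation costs add up to at most $\Delta$. \qed
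\end{proof}

\begin{theorem}[\cite{BGLP}]
For every $\epsilon>0$, \stack$(\gamma,\Delta)$ on red trees of radius $h$ has a polynomial-time $(2h+\epsilon)$-approximation algorithm.
\end{theorem}
\begin{proof}
Maximizing $c(R)$ over affordable sets is a knapsack problem, which can be approximated within $1+\delta$ in time polynomial in the input size and $1/\delta$~\cite{IK75}. Take $\delta=\epsilon/(2h)$. By Lemma~\ref{lm:knap}, we find an affordable $R$ with $c(R)\ge r^*/(1+\delta)$. The edges of $R$ at some level of $T$ form a set $Q$ with $c(Q)\ge c(R)/h$, and the sets $S_e$, $e\in Q$, are disjoint.

Contract each of these sets to a node, and all remaining vertices to one more node. In the multigraph formed by the edges $f_e$, $e\in Q$, take a maximal forest and properly color its nodes with two colors. No $S_e$ is isolated in this forest. For one of the colors, the set $Q'$ of edges $e\in Q$ such that $S_e$ has that color satisfies $c(Q')\ge c(Q)/2$.

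For each $e\in Q'$, activate one forest edge at $S_e$, at price $c(e)$. The budget is respected, since $R$ is affordable. Each forest edge has just one end of the chosen color, so exactly one activated edge leaves $S_e$, and this edge is safe. By Lemma~\ref{lm:safe}, the revenue is $c(Q')\ge c(R)/(2h)\ge r^*/(2h+\epsilon)$. \qed
\end{proof}

\section{Open problems}
\label{sec:open}

Three pricings and one identity suffice to approximate \stack$(0,0)$ within $3/2+\epsilon$. We leave three questions open. (i) Can the ratio be brought below $3/2$? This would need a better upper bound on $r^*$ than $c(T)$. (ii) Does Lemma~\ref{lm:group} extend to an exact algorithm for any fixed number of red costs? (iii) Is \stack$(0,0)$ \np-hard, as asked in~\cite{BGLP}?

\begin{thebibliography}{9}

\bibitem{BGLP}
D.~Bil\`o, L.~Gual\`a, S.~Leucci, G.~Proietti.
Specializations and generalizations of the Stackelberg minimum spanning tree game.
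\emph{Theoretical Computer Science} 562 (2015). Section and lemma numbers refer to arXiv:1407.1167.

\bibitem{BHK12}
P.~Briest, M.~Hoefer, P.~Krysta.
Stackelberg network pricing games.
\emph{Algorithmica} 62 (2012), 733--753.

\bibitem{Bru69}
R.\,A.~Brualdi.
Comments on bases in dependence structures.
\emph{Bulletin of the Australian Mathematical Society} 1 (1969), 161--167.

\bibitem{Car11}
J.~Cardinal, E.\,D.~Demaine, S.~Fiorini, G.~Joret, S.~Langerman, I.~Newman, O.~Weimann.
The Stackelberg minimum spanning tree game.
\emph{Algorithmica} 59 (2011), 129--144. Lemma numbers refer to arXiv:cs/0703019.

\bibitem{Car13}
J.~Cardinal, E.\,D.~Demaine, S.~Fiorini, G.~Joret, I.~Newman, O.~Weimann.
The Stackelberg minimum spanning tree game on planar and bounded-treewidth graphs.
\emph{Journal of Combinatorial Optimization} 25 (2013), 19--46.

\bibitem{IK75}
O.\,H.~Ibarra, C.\,E.~Kim.
Fast approximation algorithms for the knapsack and sum of subset problems.
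\emph{Journal of the ACM} 22 (1975), 463--468.

\bibitem{LMS98}
M.~Labb\'e, P.~Marcotte, G.~Savard.
A bilevel model of taxation and its application to optimal highway pricing.
\emph{Management Science} 44 (1998), 1608--1622.

\bibitem{Sta34}
H.~von Stackelberg.
\emph{Marktform und Gleichgewicht}. Springer, Vienna, 1934.

\end{thebibliography}

\end{document}
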